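\documentclass[a4paper,11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{titlesec}
\setlist{nosep}
\titleformat{\section}{\large\centering\scshape}{}{0em}{}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}

\let\phi\varphi
\let\emptyset\varnothing
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\bstar}[1]{\mathfrak b_\kappa^{#1}(\in^*)}
\newcommand{\dstar}[1]{\mathfrak d_\kappa^{#1}(\in^*)}
\newcommand{\gbs}{{}^{\kappa}\kappa}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
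\newcommand{\id}{\mathsf{id}}
\newcommand{\pow}{\mathsf{pow}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\mathbb P}
\newcommand{\res}{{\restriction}}

\title{\sc Localisation Cardinals and\\Products of Regular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For inaccessible $\kappa$, the localisation cardinals are the analogues on $\gbs$ of the additivity and cofinality of the null ideal. We prove in $\mathsf{ZFC}$ that they are determined by eventual domination alone, in $\gbs$ and in products of regular cardinals below $\kappa$. The same argument shows that the generalised Sacks property is a bounding property, and that for Mahlo $\kappa$ the product of the regular cardinals below $\kappa$ has cofinality $2^\kappa$. We then construct a forcing that prescribes the bounding and dominating numbers of such products simultaneously. At the least inaccessible, assuming $\mathsf{GCH}$ and $\diamondsuit_\kappa$, we determine exactly which assignments of regular values to all these numbers can be obtained by ${<}\kappa$-closed $\kappa^+$-cc forcing.
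\end{abstract}

Bartoszy\'nski \cite{Bar} described the additivity and cofinality of the null ideal $\mathcal N$ without reference to measure. Brendle, Brooke-Taylor, Friedman and Montoya \cite{BBFM} used his description to define these cardinals at a strongly inaccessible $\kappa$. Given $h\in\gbs$, an \textbf{$h$-slalom} is a function $\phi$ on $\kappa$ whose value at $\alpha$ is a subset of $\kappa$ of size at most $h(\alpha)$. It \textbf{localises} $f\in\gbs$, written $f\in^*\phi$, when $f(\alpha)\in\phi(\alpha)$ for almost all $\alpha$, that is, for all but boundedly many. The \textbf{localisation cardinals} are
\begin{align*}
\bstar h&=\min\{|F| : F\subseteq\gbs\text{ and no $h$-slalom localises all of }F\},\\
\dstar h&=\min\{|\Phi| : \Phi\text{ is a set of $h$-slaloms and each }f\in\gbs\text{ is localised by some }\phi\in\Phi\}.
\end{align*}
If we only consider functions in $\prod b=\prod_{\alpha<\kappa}b(\alpha)$, we obtain the bounded versions $\bstar{b,h}$ and $\dstar{b,h}$ of \cite{vdV23}. Their classical counterparts go back to Goldstern and Shelah \cite{GS}.

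On $\omega$, all widths $h$ that tend to infinity give $\mathrm{add}(\mathcal N)$ and $\mathrm{cof}(\mathcal N)$. On $\kappa$ the width matters. In the $\kappa$-Sacks model of \cite{BBFM} we have $\dstar\pow<\dstar\id$, where $\id(\alpha)=|\alpha|$ and $\pow(\alpha)=2^{|\alpha|}$. Van der Vlugt \cite{vdV22} separated $\kappa$ many cardinals $\dstar h$, and \cite{vdV23} has a model with $\kappa^+$ many distinct localisation cardinals. Benhamou and Switzer \cite{BS} studied these cardinals at a measurable $\kappa$, and they and Ros\l anowski \cite{Ros} studied versions modulo the club filter.

The separation results are obtained by fitting a forcing to suitably chosen widths. Here we find what the localisation cardinals measure, and thereby why the width matters. Let $\Reg$ be the set of infinite regular cardinals below $\kappa$. For unbounded $A\subseteq\Reg$, let $\fb(A)$ and $\fd(A)$ be the bounding and dominating numbers of $\prod A$ under eventual domination $\leq^*$. Let $\fb_\kappa$ and $\fd_\kappa$ be those of $\gbs$. Our main result (Theorem \ref{main}) is that $\mathsf{ZFC}$ proves
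\begin{align*}
\bstar h=\min\Big(\fb_\kappa,\ \min_A\fb(A)\Big)\qquad\text{and}\qquad
\dstar h=\max\Big(\fd_\kappa,\ \sup_A\fd(A)\Big),
\end{align*}
where $A$ ranges over the sets that miss $[\delta,h(\delta)]$ for club many $\delta$. For example, $\dstar\id=\max(\fd_\kappa,\fd(\Reg))$ when $\kappa$ is not Mahlo. The classical situation is quite different, since $\mathrm{cof}(\mathcal N)$ exceeds $\fd$ in the random model. The method also gives $2^\kappa=\fd(\Reg)$ for every Mahlo $\kappa$ (Theorem \ref{mahlo}). This parallels Shelah's formula $2^{\aleph_\omega}=\cf\prod_n\aleph_n$ for strong limit $\aleph_\omega$.

The theory of localisation cardinals thus becomes the theory of the numbers $\fb(A)$ and $\fd(A)$. We isolate a notion of dependence between sets of regular cardinals, and show that these numbers can be prescribed freely, on either side of $\fb_\kappa=\fd_\kappa$, as long as dependence is respected (Theorem \ref{forcing}). At the least inaccessible, under $\mathsf{GCH}$ and $\diamondsuit_\kappa$, the restrictions are also necessary (Theorem \ref{complete}).

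The first section contains the combinatorial core, and the second derives the $\mathsf{ZFC}$ results. The third section constructs the forcing, and the fourth completes the classification.

Throughout, $\kappa$ is strongly inaccessible. The letters $h,H$ denote nondecreasing cofinal functions in $\gbs$ whose values are infinite cardinals (changes on a bounded set are immaterial). The letters $A,B$ denote unbounded subsets of $\Reg$ unless we say otherwise. We use the following elementary facts freely. We have $\fd(A)>\kappa$, so closing a dominating family under bounded changes gives a pointwise cofinal family of the same size. If $A$ is nonstationary, then $\kappa<\fb(A)\leq\cf(\fd(A))$. If $A\subseteq^*B$, then $\fb(B)\leq\fb(A)$ and $\fd(A)\leq\fd(B)$. A \textbf{Tukey connection} is a pair of maps, such as $y\mapsto f_y$ and $\phi\mapsto z_\phi$ with $f_y\in^*\phi\Rightarrow y\leq^*z_\phi$. It yields one inequality between the bounding numbers and the opposite one between the dominating numbers.

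\section*{The Covering Theorem}

We want to build a slalom from functions that merely dominate. To find an ordinal, we start from an upper bound and descend. Below an ordinal of small cofinality, a slalom has room for a whole cofinal sequence. Below an ordinal of large cofinality, one sufficiently late term of that sequence will do, and a dominating function can point to it. This adapts the principle from Shelah's pcf theory that an elementary submodel is determined by its characteristic function (see \cite{She94,AM}).

\begin{dfn}
A \textbf{frame} consists of an unbounded set $I\subseteq\kappa$ and functions $w,b:I\to\kappa$ such that:
\begin{enumerate}[label=(\roman*)]
\item $w(\alpha)$ is regular and $\beth_\omega<w(\alpha)\leq b(\alpha)$ for each $\alpha\in I$,
\item each $\theta\in\Reg$ belongs to fewer than $\theta$ of the sets $R_\alpha=\Reg\cap[w(\alpha),b(\alpha)]$.
\end{enumerate}
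A \textbf{narrow slalom} is a function $\phi$ on $I$ with $\phi(\alpha)\in[\kappa]^{<w(\alpha)}$.
\end{dfn}

Fix a frame and let $A=\bigcup_{\alpha\in I}R_\alpha$. Since $w(\alpha)\in R_\alpha$, clause (ii) implies that $w(\alpha)$ tends to $\kappa$. For $0<\gamma<\kappa$ fix an increasing cofinal map $c_\gamma:\cf(\gamma)\to\gamma$, where successor ordinals have cofinality $1$. For $Y\subseteq\prod A$ and $\alpha\in I$, let $K_\alpha(Y)$ be the smallest set $K$ such that $b(\alpha)\in K$ and for every nonzero $\gamma\in K$:
\begin{itemize}
\item if $\cf(\gamma)<w(\alpha)$, then $\ran(c_\gamma)\subseteq K$,
\item if $\cf(\gamma)=\theta\geq w(\alpha)$, so that $\theta\in R_\alpha$, then $c_\gamma(y(\theta))\in K$ for all $y\in Y$.
\end{itemize}
The set $K_\alpha(Y)$ is the union of the sets $K_\alpha(Y_0)$ for finite $Y_0\subseteq Y$. If $|Y|<\beth_\omega$, then $|K_\alpha(Y)|<w(\alpha)$, because $w(\alpha)$ is regular and above $\beth_\omega$. In that case $\alpha\mapsto K_\alpha(Y)$ is a narrow slalom.

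Given $x\in\prod_{\alpha\in I} b(\alpha)$ and $Y$ of size less than $\beth_\omega$, define $\chi_{x,Y}\in\prod A$ as follows. The value $\chi_{x,Y}(\theta)$ is the least $i<\theta$ such that $c_\gamma(i)\geq x(\alpha)$ for all pairs $(\alpha,\gamma)$ with
\[
\theta\in R_\alpha,\qquad\gamma\in K_\alpha(Y),\qquad\cf(\gamma)=\theta,\qquad\gamma>x(\alpha).
\]
There are fewer than $\theta$ such pairs, so $i$ exists. Note that $\chi_{x,Y}$ is monotone in $Y$.

\begin{lmm}\label{descent}
Let $\alpha\in I$ and $Y=\{y_n:n<\omega\}\subseteq\prod A$. If $\chi_{x,\{y_k:k<n\}}\leq y_n$ holds on $R_\alpha$ for every $n$, then $x(\alpha)\in K_\alpha(Y)$.
\end{lmm}
\begin{proof}
Let $\gamma$ be the least element of $K_\alpha(Y)$ with $\gamma\geq x(\alpha)$, and suppose that $\gamma>x(\alpha)$. If $\cf(\gamma)<w(\alpha)$, then $\ran(c_\gamma)$ is a subset of $K_\alpha(Y)$ that meets $[x(\alpha),\gamma)$, contradicting minimality. Otherwise $\theta=\cf(\gamma)\in R_\alpha$. Take $n$ with $\gamma\in K_\alpha(\{y_k:k<n\})$. Then $c_\gamma(y_n(\theta))$ lies in $K_\alpha(Y)\cap[x(\alpha),\gamma)$, again a contradiction.
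\end{proof}

A family of size $\lambda$ may have more than $\lambda$ countable subsets. We get around this with Shelah's revised $\mathsf{GCH}$, in the way it was used by Cummings and Shelah \cite{CS} and by Raghavan and Shelah \cite{RS}.

\begin{fct}[Shelah \cite{She00a}]\label{rgch}
If $|D|\geq\beth_\omega$, then for every sufficiently large regular $\sigma<\beth_\omega$ there is $\mathcal P\subseteq[D]^{\sigma}$ of size $|D|$ such that each member of $[D]^{\sigma}$ is covered by fewer than $\sigma$ members of $\mathcal P$.
\end{fct}

\begin{thm}\label{covering}
For every frame, with $A=\bigcup_{\alpha\in I}R_\alpha$:
\begin{enumerate}[label=(\alph*)]
\item any set of fewer than $\fb(A)$ members of $\prod_{\alpha\in I}b(\alpha)$ is localised by one narrow slalom,
\item there is a set of at most $\fd(A)$ narrow slaloms such that for each $x\in\prod_{\alpha\in I}b(\alpha)$, one of them satisfies $x(\alpha)\in\phi(\alpha)$ for all $\alpha\in I$.
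\end{enumerate}
\end{thm}
\begin{proof}
(a)\quad Let $|F|<\fb(A)$. Recursively choose $y_n\in\prod A$ with $\chi_{x,\{y_k:k<n\}}\leq^*y_n$ for all $x\in F$. For a fixed $x\in F$, these countably many inequalities all hold above a single point of $\kappa$. Thus they hold on $R_\alpha$ for almost all $\alpha$. By Lemma \ref{descent}, the slalom $\alpha\mapsto K_\alpha(\{y_n:n<\omega\})$ localises $x$.

(b)\quad Let $D\subseteq\prod A$ be pointwise cofinal and of size $\fd(A)$. Take an uncountable $\sigma$ and a family $\mathcal P$ as in Fact \ref{rgch}. We claim that the slaloms $\alpha\mapsto K_\alpha(Y)$ for $Y\in\mathcal P$ suffice. Given $x$, recursively choose $y_i\in D$ for $i<\sigma$ with $\chi_{x,\{y_j:j<i\}}\leq y_i$. Fewer than $\sigma$ members of $\mathcal P$ cover $\{y_i:i<\sigma\}$. Hence there are $Y\in\mathcal P$ and $i_0<i_1<\cdots$ with $y_{i_n}\in Y$ for all $n$. By monotonicity, $\chi_{x,\{y_{i_k}:k<n\}}\leq y_{i_n}$. Lemma \ref{descent} now gives $x(\alpha)\in K_\alpha(Y)$ for all $\alpha\in I$.
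\end{proof}

\section*{Localisation}

For a club $C$ and $\delta\in C$, we write $\delta'$ for the next element of $C$ above $\delta$.

\begin{dfn}
Let $\cI_h$ be the family of unbounded $A\subseteq\Reg$ such that $A\cap[\delta,h(\delta)]=\emptyset$ for club many $\delta<\kappa$.
\end{dfn}

Since $h$ is nondecreasing and cofinal, $h(\delta)\geq\delta$ holds on a club. The members of $\cI_h$ are therefore nonstationary.

\begin{thm}\label{main}
For every $h$,
\begin{align*}
\bstar h&=\min\big(\{\fb_\kappa\}\cup\{\fb(A):A\in\cI_h\}\big),\\
\dstar h&=\sup\big(\{\fd_\kappa\}\cup\{\fd(A):A\in\cI_h\}\big).
\end{align*}
\end{thm}
\begin{proof}
If $f\in^*\phi$, then $f$ is dominated by $\alpha\mapsto\sup\phi(\alpha)$. So $\bstar h\leq\fb_\kappa$ and $\fd_\kappa\leq\dstar h$.

Let $A\in\cI_h$, as witnessed by a club $C$. As $|V_\kappa|=\kappa$, we may let functions and slaloms take their values in $V_\kappa$. For $y\in\prod A$, let $f_y(\delta)=y\res\delta'$ for $\delta\in C$, and let $f_y$ be $0$ elsewhere. For an $h$-slalom $\phi$, $\delta\in C$ and $\theta\in A\cap[\delta,\delta')$, let
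\[
z_\phi(\theta)=\sup\{u(\theta):u\in\phi(\delta)\cap\textstyle\prod(A\cap\delta')\},
\]
and let $z_\phi$ be $0$ below $\min C$. Here $\theta>h(\delta)$, so $z_\phi\in\prod A$. Since $f_y\in^*\phi$ implies $y\leq^*z_\phi$, we get $\bstar h\leq\fb(A)$ and $\fd(A)\leq\dstar h$.

For the converse inequalities, call a club $C$ \textbf{good} if each $\delta\in C$ is a strong limit cardinal above $\beth_\omega$ with $h[\delta]\subseteq\delta\leq h(\delta)$. Every club contains a good one. Given a good $C$, put
\[
I=C,\qquad w(\delta)=h(\delta)^+,\qquad b(\delta)=2^{\delta'}.
\]
Then $w(\delta)\leq b(\delta)$ and $R_\delta\subseteq(\delta,\delta'')$. Each $\theta$ lies in at most two sets $R_\delta$, so this is a frame. Let $A_C=\bigcup_{\delta\in C}R_\delta$. If $\gamma$ is a limit point of $C$, then $R_\delta\subseteq\gamma$ for $\delta<\gamma$, while $R_\delta$ lies above $h(\gamma)$ for $\delta\geq\gamma$. Hence $A_C\in\cI_h$.

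Let $F_C$ be the set of $f\in\gbs$ such that $f[\delta]\subseteq\delta$ for almost all $\delta\in C$. For each $\delta\in C$, identify the set of functions from $\delta'$ to $\delta'$ with $b(\delta)$. For $f\in F_C$, let $x_f(\delta)=f\res\delta'$ if $f[\delta']\subseteq\delta'$, and $x_f(\delta)=0$ otherwise. For a narrow slalom $\phi$, $\delta\in C$ and $\alpha\in[\delta,\delta')$, let
\[
\hat\phi(\alpha)=\{u(\alpha):u\in\phi(\delta)\cap b(\delta)\},
\]
and let $\hat\phi$ be empty below $\min C$. Then $|\hat\phi(\alpha)|\leq h(\delta)\leq h(\alpha)$, and $x_f\in^*\phi$ implies $f\in^*\hat\phi$. By Theorem \ref{covering}, any set of fewer than $\fb(A_C)$ members of $F_C$ is localised by one $h$-slalom, and $\fd(A_C)$ many $h$-slaloms suffice to localise all members of $F_C$.

Finally, if $f\leq^*g$ and every element of $C$ is closed under $g$, then $f\in F_C$. So each set of fewer than $\fb_\kappa$ functions is contained in a single $F_C$, and $\gbs$ is a union of $\fd_\kappa$ many sets $F_C$. Both formulas follow.
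\end{proof}

If $\kappa$ is not Mahlo, then $\Reg$ is the largest member of $\cI_\id$.

\begin{crl}\label{nonmahlo}
If $\kappa$ is not Mahlo, then $\bstar\id=\min(\fb_\kappa,\fb(\Reg))$ and $\dstar\id=\max(\fd_\kappa,\fd(\Reg))$.\qed
\end{crl}

The difference between two widths is accounted for by a single product.

\begin{crl}
Let $h\leq H$, let $C$ be a club, and suppose that $A=\bigcup_{\delta\in C}\Reg\cap(h(\delta),H(\delta)]$ is unbounded. Then $\bstar h=\min(\bstar H,\fb(A))$ and $\dstar h=\max(\dstar H,\fd(A))$.
\end{crl}
\begin{proof}
The set $A$ misses $[\gamma,h(\gamma)]$ whenever $\gamma$ is closed under $H$, so $A\in\cI_h$. Clearly $\cI_H\subseteq\cI_h$. If $B\in\cI_h$, then $B\setminus A$ is bounded or belongs to $\cI_H$. Now apply Theorem \ref{main}.
\end{proof}

The separations in \cite{BBFM,vdV22} rest on the \textbf{$h$-Sacks property}: each $f\in\gbs$ in the extension satisfies $f(\alpha)\in\phi(\alpha)$ for all $\alpha$, for some ground model $h$-slalom $\phi$. We call a forcing \textbf{bounding} for a space if each member of that space in the extension is dominated by one from the ground model.

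\begin{crl}
A forcing that adds no sequences of ordinals of length less than $\kappa$ has the $h$-Sacks property if and only if it is bounding for $\gbs$ and for $\prod A$ for every $A\in\cI_h$.
\end{crl}
\begin{proof}
The maps $\phi\mapsto\sup\phi$ and $\phi\mapsto z_\phi$ from Theorem \ref{main} give the forward implication. Conversely, let $f\in\gbs$ lie in the extension. Then $f\in F_C$ for a good club $C$ of the ground model. Recursively choose $y_n\in\prod A_C$ from the ground model with $\chi_{x_f,\{y_k:k<n\}}\leq^*y_n$. The sequence $\langle y_n:n<\omega\rangle$ is in the ground model. Hence so is $\phi:\delta\mapsto K_\delta(\{y_n:n<\omega\})$, and $f\in^*\hat\phi$ by Lemma \ref{descent}. Initial segments of $f$ are in the ground model, so we can correct $\hat\phi$ on a bounded set.
\end{proof}

In the bounded case a single product is enough, under two conditions on the parameters. The second one always holds if $R_\alpha$ is finite, and it holds under $\mathsf{GCH}$ if $b(\alpha)$ is a successor cardinal.

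\begin{thm}\label{bounded}
Let $b\in\gbs$ be cardinal valued with $h<b$. Put $R_\alpha=\Reg\cap(h(\alpha),b(\alpha)]$ and $A(b,h)=\bigcup_{\alpha<\kappa}R_\alpha$. Suppose that each $\theta\in\Reg$ lies in fewer than $\theta$ sets $R_\alpha$, and that each $\prod R_\alpha$ has a pointwise cofinal subset of size at most $b(\alpha)$. Then
\[
\bstar{b,h}=\fb(A(b,h))\qquad\text{and}\qquad\dstar{b,h}=\fd(A(b,h)).
\]
\end{thm}
\begin{proof}
Write $A=A(b,h)$. Theorem \ref{covering}, with $w(\alpha)=h(\alpha)^+$ and $I$ a final segment of $\kappa$, gives $\fb(A)\leq\bstar{b,h}$ and $\dstar{b,h}\leq\fd(A)$.

Conversely, let $\{u^\alpha_\xi:\xi<b(\alpha)\}$ be cofinal in $\prod R_\alpha$. For $y\in\prod A$, let $f_y(\alpha)$ be some $\xi$ with $y\res R_\alpha\leq u^\alpha_\xi$. For each $\theta\in A$ choose $\alpha_\theta$ with $\theta\in R_{\alpha_\theta}$, and let $z_\phi(\theta)=\sup\{u^{\alpha_\theta}_\xi(\theta):\xi\in\phi(\alpha_\theta)\cap b(\alpha_\theta)\}$. This is below $\theta$, since $h(\alpha_\theta)<\theta$. As $\alpha_\theta$ tends to $\kappa$, the relation $f_y\in^*\phi$ implies $y\leq^*z_\phi$.
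\end{proof}

If $\kappa$ is Mahlo, the product $\prod\Reg$ lets us make slaloms so narrow that they capture almost nothing.

\begin{thm}\label{mahlo}
If $\kappa$ is Mahlo, then $\fd(\Reg)=2^\kappa$.
\end{thm}
\begin{proof}
Let $I$ be the set of strongly inaccessible cardinals below $\kappa$, which is stationary. Let $w(\delta)=\delta$ and $b(\delta)=2^\delta$. The sets $R_\delta$ are disjoint, so this is a frame. Identify $\mathcal P(\delta)$ with $b(\delta)$. By Theorem \ref{covering}, there are at most $\fd(\Reg)$ narrow slaloms such that for each $Z\subseteq\kappa$, one of them satisfies $Z\cap\delta\in\phi(\delta)$ for all $\delta\in I$.

One slalom $\phi$ does this for fewer than $\kappa$ sets. Indeed, if $\langle Z_i:i<\kappa\rangle$ are distinct, then for club many $\delta$ the sets $Z_i\cap\delta$ with $i<\delta$ are distinct. For $\delta\in I$ they cannot all be in $\phi(\delta)$. Therefore $2^\kappa\leq\kappa\cdot\fd(\Reg)=\fd(\Reg)$.
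\end{proof}

\section*{The Forcing}

We now ask which values $\fb(A)$ and $\fd(A)$ can take for nonstationary $A$. In this section we assume $\mathsf{GCH}$.

\begin{dfn}
For any $B\subseteq\Reg$, let $\cl(B)$ consist of the members of $B$, the regular limit points of $B$ below $\kappa$, and the cardinals $\nu^+$ for limit points $\nu<\kappa$ of $B$. We say that $A$ \textbf{depends} on a nonempty family $\cB=\{B_j:j<\kappa\}$, listed with repetitions allowed, if
\[
A\setminus\delta\subseteq\cl\Big(\bigcup_{j<\delta}B_j\setminus\delta\Big)\qquad\text{for club many }\delta<\kappa.
\]
The choice of enumeration is irrelevant. Two cardinal valued functions $\beta,\lambda$ on a family $\cA$ \textbf{respect dependence} if, whenever $A\in\cA$ depends on $\cB\subseteq\cA$,
\[
\beta(A)\geq\min_{B\in\cB}\beta(B)\qquad\text{and}\qquad\lambda(A)\leq\Big(\sup_{B\in\cB}\lambda(B)\Big)^\kappa.
\]
\end{dfn}

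The closure operation enters through the following count.

\begin{lmm}\label{count}
Let $\delta$ be an infinite cardinal and let $B$ be any set of regular cardinals in $(\delta,\kappa)$. If $\theta\in\Reg\setminus\cl(B)$ and $\theta>\delta$, then $|\prod(B\cap\theta)|^\delta<\theta$.
\end{lmm}
\begin{proof}
We may assume that $B\cap\theta\neq\emptyset$. Let $\nu=\sup(B\cap\theta)$, so $\delta<\nu<\theta$. If $\nu$ is a limit point of $B$, the cardinal in question is at most $2^\nu=\nu^+$, and $\nu^+\neq\theta$. Otherwise $\nu\in B$ and $B\cap\nu$ is bounded in $\nu$. Then the product has size $\nu$, and $\nu^\delta=\nu$.
\end{proof}

For the rest of the section, fix a family $\cA$ of unbounded nonstationary subsets of $\Reg$ and regular cardinals $\kappa<\mu\leq\Lambda$. Fix also functions $\beta,\lambda$ on $\cA$ that respect dependence, such that each $\beta(A)$ is regular and
\[
\kappa<\beta(A)\leq\mu\leq\cf(\lambda(A))\leq\lambda(A)\leq\Lambda.
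\]
We iterate Hechler forcing on products, as in \cite{She20}, and restrict the names that each iterand dominates, as in iterations with partial memory \cite{She00b}. The restrictions are chosen so that the iteration has many automorphisms.

For regular $\rho\in(\kappa,\Lambda]$ let $X_\rho=\{\rho\}\times\rho$, and let $X=\bigcup_\rho X_\rho$. A \textbf{label} is a set $e\subseteq X$ such that $|e|<\mu$ and $|e\cap X_\rho|<\rho$ for every $\rho$. A union of $\kappa$ many labels is a label. A \textbf{type} is a member of $\cA\cup\{\emptyset\}$. A type $B$ \textbf{sees} $\rho$ if $B\in\cA$ and $\beta(B)\leq\rho\leq\lambda(B)$, and is \textbf{blind} to $\rho$ otherwise. Let $X(B)$ be the union of those $X_\rho$ for which $B$ sees $\rho$. A \textbf{coordinate} is a triple $t=(\zeta_t,B_t,e_t)$ consisting of a \textbf{level} $\zeta_t<\mu$, a type and a label.

For each type $B$, fix a club $C_B$ disjoint from $B$ with $0\in C_B$. A \textbf{$B$-stem} is a function $s:\delta\to\kappa$ with $\delta\in C_B$ and $s(\theta)<\theta$ for $\theta\in B\cap\delta$. A \textbf{nice name} for a member of $\gbs$ specifies, for each $\alpha<\kappa$, a maximal antichain of size at most $\kappa$ together with the value at $\alpha$ decided by each of its elements.

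\begin{dfn}\label{def}
We define $\bP_\zeta$ by recursion on $\zeta\leq\mu$, together with the \textbf{trace} $\tr$ of each condition and each nice name. A condition $p\in\bP_\zeta$ is a function on a set of fewer than $\kappa$ coordinates of level below $\zeta$. We write $p\res\xi$ for its part on levels below $\xi$. For each $t\in\dom(p)$ we have $p(t)=(s^p_t,F^p_t)$, where:
\begin{enumerate}[label=(\roman*)]
\item $s^p_t$ is a $B_t$-stem,
\item $F^p_t$ is a set of fewer than $\kappa$ nice $\bP_{\zeta_t}$-names $\dot f$, each with $\tr(\dot f)\cap X(B_t)\subseteq e_t$,
\item $p\res\zeta_t\in\bP_{\zeta_t}$ forces that $\sup\{\dot f(\theta):\dot f\in F^p_t\}<\theta$ for all $\theta\in B_t\setminus\dom(s^p_t)$.
\end{enumerate}
We let $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and for each $t\in\dom(p)$ we have $s^p_t\subseteq s^q_t$, $F^p_t\subseteq F^q_t$, and
\[
q\res\zeta_t\Vdash\dot f(\alpha)\leq s^q_t(\alpha)\qquad\text{for all }\dot f\in F^p_t\text{ and }\alpha\in\dom(s^q_t)\setminus\dom(s^p_t).
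\]
The trace of $p$ is the union of the labels $e_t$ and the traces of the names in $F^p_t$, for $t\in\dom(p)$. The trace of a nice name is the union of the traces of the conditions in its antichains.
\end{dfn}

By induction, every trace is a label. Clause (iii) and the order only ask that initial parts force certain statements. As for any iteration, it follows by induction that $\leq$ is transitive, and that replacing $p\res\xi$ by a stronger condition of $\bP_\xi$ gives a condition below $p$. In particular $\bP_\xi$ is a complete suborder of $\bP_\zeta$ for $\xi\leq\zeta$.

Write $q\ll p$ if $q\leq p$ and $s^q_t\neq s^p_t$ for all $t\in\dom(p)$.

\begin{lmm}\label{closure}
For every $\zeta\leq\mu$:
\begin{enumerate}[label=(\alph*)]
\item if $\langle p_i:i<\ell\rangle$ is $\ll$-decreasing in $\bP_\zeta$ and $\ell<\kappa$ is a limit ordinal, then the coordinatewise union $p$ is a condition with $p\ll p_i$ for all $i$,
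\item for each $p\in\bP_\zeta$ there is $q\ll p$ in $\bP_\zeta$.
\end{enumerate}
Consequently $\bP_\zeta$ is equivalent to the ${<}\kappa$-closed forcing obtained by ordering it with $\ll$.
\end{lmm}
\begin{proof}
We use induction on $\zeta$. Thus $\bP_\xi$ adds no sequences of length less than $\kappa$ for $\xi<\zeta$.

(a)\quad We check level by level that $p\res\xi$ is a condition below every $p_i\res\xi$. Only (iii) needs an argument. The stems at $t$ strictly increase, so $\delta=\dom(s^p_t)$ belongs to $C_{B_t}$ and $\cf(\ell)\leq\delta$. Each $\theta\in B_t\setminus\delta$ is above $\delta$ and remains regular after forcing with $\bP_{\zeta_t}$. The supremum in (iii) is the limit of a nondecreasing $\ell$-sequence of ordinals below $\theta$, so it is below $\theta$.

(b)\quad List the levels occurring in $\dom(p)$ increasingly as $\langle\zeta_i:i<\ell\rangle$, and let $\zeta_\ell=\zeta$. We build a $\ll$-decreasing sequence of conditions $r_i\in\bP_{\zeta_i}$ with $r_i\ll p\res\zeta_i$. Start with $r_0=\emptyset$ and use (a) at limits. Suppose $r_i$ is given. For each $t\in\dom(p)$ of level $\zeta_i$, let $\delta_t$ be the next element of $C_{B_t}$ above $\dom(s^p_t)$. Take $r'\ll r_i$ in $\bP_{\zeta_i}$ that decides $\dot f\res\delta_t$ for all these $t$ and all $\dot f\in F^p_t$. Extend $s^p_t$ to length $\delta_t$, using the suprema of the decided values. By (iii) the result is a $B_t$-stem. Adding these stems and the sets $F^p_t$ to $r'$ gives $r_{i+1}$. Then $q=r_\ell$ is as required.
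\end{proof}

\begin{lmm}
$\bP_\mu$ has the $\kappa^+$-cc.
\end{lmm}
\begin{proof}
Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma finds among any $\kappa^+$ conditions two that have the same stems on their common coordinates. Their coordinatewise union extends both.
\end{proof}

So $\bP_\mu$ preserves cofinalities. Every member of $\gbs$ in the extension has a nice name, and this is a nice $\bP_\zeta$-name for all large enough $\zeta<\mu$. For each coordinate $t$, the generic stems at $t$ form a function $g_t\in\gbs$ with $g_t\res B_t\in\prod B_t$.

\begin{lmm}\label{upper}
$\bP_\mu$ forces $\fb_\kappa=\fd_\kappa=\mu$, and $\fb(A)\geq\beta(A)$ and $\fd(A)\leq\lambda(A)$ for every $A\in\cA$.
\end{lmm}
\begin{proof}
Consider fewer than $\beta(A)$ nice names, each forced to satisfy $\dot f\res A\in\prod A$. They are $\bP_\zeta$-names for a single $\zeta<\mu$. Let $e$ be the intersection of $X(A)$ with the union of their traces. This is a label, because $\beta(A)\leq\mu$ and $\beta(A)\leq\rho$ whenever $A$ sees $\rho$. Each of these names can be added to any condition at the coordinate $t=(\zeta,A,e)$. Hence $g_t$ dominates all of them.

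This shows that $\fb(A)\geq\beta(A)$. It also shows that the functions $g_{(\zeta,A,e)}\res A$ with $e\subseteq X(A)$ form a dominating family, of size at most $\mu\cdot\lambda(A)^{<\mu}=\lambda(A)$. In the same way, any set of fewer than $\mu$ members of $\gbs$ is dominated by one of the $\mu$ functions $g_{(\zeta,\emptyset,\emptyset)}$.
\end{proof}

Let $\pi$ be a permutation of $X$ that preserves each $X_\rho$. It acts on coordinates by $\pi(\zeta,B,e)=(\zeta,B,\pi[e])$, and recursively on conditions and nice names. Each $X(B)$ is $\pi$-invariant, so $\pi$ induces an automorphism of each $\bP_\zeta$, which sends $\dot g_t$ to $\dot g_{\pi t}$. If $\pi$ fixes the trace of a condition or nice name pointwise, then it fixes that condition or name.

The opposite inequalities will be witnessed by the functions $g_{t(x)}$, where $t(x)=(0,A,\{x\})$. In the next proof we take $\theta$ many copies of a condition and sort them, one level at a time, into fewer than $\theta$ classes that can each be amalgamated.

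\begin{lmm}\label{lower}
Let $A\in\cA$ and let $\rho\in(\kappa,\Lambda]$ be regular. Suppose that $A$ depends on no family of members of $\cA$ that are all blind to $\rho$. Then $\bP_\mu$ forces $\fb(A)\leq\rho\leq\fd(A)$.
\end{lmm}
\begin{proof}
Let $\dot y$ be a nice name with $\Vdash\dot y\res A\in\prod A$, and let $x\in X_\rho\setminus\tr(\dot y)$. We show that $\Vdash\dot g_{t(x)}\res A\not\leq^*\dot y\res A$. This suffices, because then every member of $\prod A$ dominates fewer than $\rho$ of the functions $g_{t(x)}\res A$ with $x\in X_\rho$. Suppose instead that $p$ forces $\dot g_{t(x)}\leq\dot y$ on $A\setminus\gamma$. We may assume that $t(x)\in\dom(p)$. In this proof, blind means blind to $\rho$.

\smallskip\noindent\textit{Choosing $\theta$.}\quad Let $\langle p_i:i<\kappa\rangle$ be $\ll$-decreasing, with $p_0=p$ and with unions at limit stages. List the blind members of $\cA$ that occur as types in this sequence as $\{B_j:j<\kappa\}$, letting $B_j=\emptyset$ if there are none. Club many $\delta$ are cardinals above $\gamma$ with the following properties: $|\dom(p_\delta)|\leq\delta$, every stem of $p_\delta$ has length exactly $\delta$, and each nonempty blind type occurring in $p_\delta$ is some $B_j$ with $j<\delta$. By our hypothesis we can choose such a $\delta$ together with
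\[
\theta\in(A\setminus\delta)\setminus\cl\Big(\bigcup_{j<\delta}B_j\setminus\delta\Big).
\]
Let $q=p_\delta$, and let $B$ be the union of the blind types occurring in $q$, with the elements below $\delta$ removed. Since $\delta$ is the length of all stems of $q$, we have $\delta\notin A\cup B$. Thus $\theta>\delta$ and $\theta\notin B$, and $|\prod(B\cap\theta)|^\delta<\theta$ by Lemma \ref{count}.

\smallskip\noindent\textit{Copying $q$.}\quad Choose distinct $x_\eta\in X_\rho\setminus(\tr(q)\cup\tr(\dot y))$ for $\eta<\theta$, and let $\pi_\eta$ transpose $x$ and $x_\eta$. Then $\pi_\eta$ fixes $\dot y$, so $\pi_\eta q$ forces $\dot g_{t(x_\eta)}(\theta)\leq\dot y(\theta)$. Names at level $0$ are ground model functions. We can therefore extend the stem of $\pi_\eta q$ at $t(x_\eta)$ so that its value at $\theta$ is at least $\eta$, changing nothing else. The resulting condition $q_\eta$ forces $\dot y(\theta)\geq\eta$.

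Let $R=\{t\in\dom(q):x\notin e_t\}$, and let $R'$ be the set of $t\in R$ of blind type. We note three facts.
\begin{enumerate}[label=(\arabic*)]
\item A coordinate outside $R$ is in the domain of at most one $q_\eta$. Indeed, if it is in $\dom(q_\eta)$, then its label contains $x_\eta$ and no other $x_{\eta'}$.
\item At $t\in R$, all $q_\eta$ have the same stem, of length $\delta$.
\item At $t\in R\setminus R'$, we have $q_\eta(t)=q(t)$. Indeed, $X_\rho\subseteq X(B_t)$, so by (ii) the traces of the names in $F^q_t$ contain neither $x$ nor $x_\eta$.
\end{enumerate}

\smallskip\noindent\textit{Amalgamating.}\quad List the levels occurring in $q$ increasingly as $\langle\zeta_i:i<\ell\rangle$, and let $\zeta_\ell=\mu$. By recursion on $i\leq\ell$ we define, for all $\eta<\theta$, conditions $r_{i,\eta}\in\bP_{\zeta_i}$ and functions $u_{t,\eta}\in\prod(B_t\cap[\delta,\theta))$ for the $t\in R'$ of level below $\zeta_i$. Write $\eta\sim_i\eta'$ if $u_{t,\eta}=u_{t,\eta'}$ for all those $t$. We require that
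\begin{itemize}
\item $r_{i,\eta}$ depends only on the $\sim_i$-class of $\eta$,
\item $r_{i,\eta}\leq q_\eta\res\zeta_i$, and $r_{i,\eta}\ll r_{j,\eta}$ for all $j<i$.
\end{itemize}
Let $r_{0,\eta}=\emptyset$. At a limit stage $i$, let $r_{i,\eta}$ be the union of the $r_{j,\eta}$ for $j<i$. The requirements persist by Lemma \ref{closure}, and because $\sim_i$ refines each earlier $\sim_j$.

At a successor stage, let $Z$ be a $\sim_i$-class with condition $r$. Choose $r'\ll r$ in $\bP_{\zeta_i}$ that decides $\dot f\res\theta$ for all $\dot f\in F^{q_\eta}_t$, all $\eta\in Z$ and all $t\in R'$ of level $\zeta_i$. This is possible because fewer than $\kappa$ names are involved. For $\tau\in B_t\cap[\delta,\theta)$, let $u_{t,\eta}(\tau)$ be the supremum of the values decided at $\tau$ for the names in $F^{q_\eta}_t$. It is below $\tau$ by (iii). Doing this for every $Z$ defines $\sim_{i+1}$.

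For a $\sim_{i+1}$-class $Z'\subseteq Z$, we add to $r'$ each coordinate $t$ of level $\zeta_i$ that occurs in some $q_\eta$ with $\eta\in Z'$. We give it the stem that it has in these conditions, and the union of the corresponding sets $F^{q_\eta}_t$. We must check (iii). By (1) and (3), only $t\in R'$ needs attention. Let $\tau\in B_t\setminus\delta$, so that $\tau\neq\theta$. If $\tau<\theta$, the supremum in (iii) is the common value $u_{t,\eta}(\tau)$ for $\eta\in Z'$. If $\tau>\theta$, it is a supremum of at most $\theta$ ordinals below the regular cardinal $\tau$. In both cases it is below $\tau$. We have obtained a condition, and it meets the requirements for $r_{i+1,\eta}$ for all $\eta\in Z'$.

In the end, $\sim_\ell$ has at most $|\prod(B\cap\theta)|^\delta<\theta$ classes. One class is therefore unbounded in $\theta$. Its condition extends $q_\eta$ for every $\eta$ in the class, and so forces $\dot y(\theta)\geq\theta$. This is a contradiction.
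\end{proof}

\begin{thm}\label{forcing}
Assume $\mathsf{GCH}$, and let $\cA,\beta,\lambda,\mu,\Lambda$ be as fixed after Lemma \ref{count}. There is a ${<}\kappa$-closed $\kappa^+$-cc forcing that forces $\fb_\kappa=\fd_\kappa=\mu$, $2^\kappa\geq\Lambda$, and
\[
\fb(A)=\beta(A)\quad\text{and}\quad\fd(A)=\lambda(A)\qquad\text{for all }A\in\cA.
\]
\end{thm}
\begin{proof}
We force with $\bP_\mu$. By density, the functions $g_{(0,\emptyset,\{x\})}$ for $x\in X$ are distinct, so $2^\kappa\geq\Lambda$. In view of Lemma \ref{upper}, it remains to show that $\fb(A)\leq\beta(A)$ and $\fd(A)\geq\lambda(A)$.

Let $\rho=\beta(A)$. Any $B\in\cA$ that is blind to $\rho$ has $\beta(B)>\rho$. As dependence is respected, Lemma \ref{lower} applies and gives $\fb(A)\leq\beta(A)$.

Every member of $\cA$ sees $\mu$, so Lemma \ref{lower} also gives $\fd(A)\geq\mu$. Suppose that $\fd(A)=\nu<\lambda(A)$ in some extension by $\bP_\mu$. Then $\cf(\nu)>\kappa$, so $\nu^\kappa=\nu$ in the ground model. Any $B\in\cA$ that is blind to $\nu^+$ has $\lambda(B)\leq\nu$, so $A$ depends on no family of such sets. Lemma \ref{lower} gives $\fd(A)\geq\nu^+$, a contradiction.
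\end{proof}

If $\kappa$ is not Mahlo, we may take $\cA=\{\Reg\}$ and force $\fd(\Reg)=\kappa^+<2^\kappa$. So the hypothesis of Theorem \ref{mahlo} is exact. At the least inaccessible this model also answers a question from \cite{Ros}, whether $\fd(A)<2^\kappa$ can hold for all $A$. That much can also be derived from the localisation forcing of \cite{BBFM} and the easy half of Theorem \ref{main}.

\section*{The Least Inaccessible}

In this section $\kappa$ is the least inaccessible cardinal, $\mathsf{GCH}$ holds below $\kappa$, and $\diamondsuit_\kappa$ holds. These assumptions are true in $\mathbf L$ for its least inaccessible, and ${<}\kappa$-closed forcing preserves them. All uncountable limit cardinals below $\kappa$ are now singular, and $\Reg$ is nonstationary. For a set $N$ of cardinals, write $N^+=\{\nu^+:\nu\in N\}$.

We will show that the restrictions in Theorem \ref{forcing} are necessary. The first lemma is proved by a familiar induction, a version of which appears in \cite{Ros}.

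\begin{lmm}\label{regressive}
Let $N$ be a nonstationary set of singular cardinals below $\kappa$. There is a regressive function $r$ on $N$ such that each $\theta\in\Reg$ lies in fewer than $\theta$ of the intervals $(r(\nu),\nu)$. Moreover, for each $\xi<\kappa$ we have $r(\nu)>\xi$ for almost all $\nu\in N$.
\end{lmm}
\begin{proof}
We first show that for infinite cardinals $\gamma\leq\gamma^*<\kappa$ there is such a function on all singular cardinals in $(\gamma,\gamma^*]$, with values at least $\gamma$. We use induction on $\gamma^*$. If $\gamma^*=\gamma$ or $\gamma^*$ is a successor cardinal, there is nothing new to do. Otherwise $\gamma^*$ is singular. Take a continuous increasing sequence of cardinals $\langle\gamma_i:i<\cf(\gamma^*)\rangle$ cofinal in $\gamma^*$, with $\gamma_0$ above $\gamma$ and $\cf(\gamma^*)$. Apply the induction hypothesis to $(\gamma,\gamma_0]$ and to each $(\gamma_i,\gamma_{i+1}]$. At most $\cf(\gamma^*)$ cardinals $\nu$ remain, and for these we let $r(\nu)=\gamma_0$. Their intervals only contain cardinals $\theta>\cf(\gamma^*)$, so the requirement is met.

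Now take a club of infinite cardinals that contains $\omega$ and misses $N$, and apply the above between its consecutive elements. For the last claim, take a regular $\theta>\xi$. Fewer than $\theta$ many $\nu>\theta$ satisfy $r(\nu)\leq\xi$.
\end{proof}

\begin{lmm}\label{limits}
If $N$ is a nonstationary set of limit points of $B$, then $\fb(B\cup N^+)=\fb(B)$ and $\fd(B\cup N^+)=\fd(B)$.
\end{lmm}
\begin{proof}
We may assume that $B\cap N^+=\emptyset$. Take $r$ from Lemma \ref{regressive}. For $\nu\in N$ let $B_\nu=B\cap(r(\nu),\nu)$, and list $\prod B_\nu$ as $\langle u^\nu_\xi:\xi<\nu^+\rangle$. Since $\nu$ is singular and $B_\nu$ is unbounded in $\nu$, K\"onig's diagonal argument shows that no $\nu$ functions are pointwise cofinal in $\prod B_\nu$. So for $\xi<\nu^+$ we can choose $v^\nu_\xi\in\prod B_\nu$ that is not pointwise below any $u^\nu_{\xi'}$ with $\xi'<\xi$.

Extend each $y\in\prod B$ to $\tilde y\in\prod(B\cup N^+)$ by letting $\tilde y(\nu^+)$ be the least $\xi$ with $y\res B_\nu\leq u^\nu_\xi$. For $z\in\prod(B\cup N^+)$ and $\theta\in B$, let
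\[
\bar z(\theta)=\sup\big(\{z(\theta)\}\cup\{v^\nu_{z(\nu^+)}(\theta):\nu\in N,\ \theta\in B_\nu\}\big).
\]
By the choice of $r$, we have $\bar z\in\prod B$. If $\bar z\leq^*y$, then for almost all $\nu\in N$ we have $v^\nu_{z(\nu^+)}\leq y\res B_\nu$, and thus $z(\nu^+)\leq\tilde y(\nu^+)$. So $z\leq^*\tilde y$, and we have the required Tukey connection.
\end{proof}

The next lemma is due to Ros\l anowski \cite{Ros}, who states the inequality for the dominating numbers. We include the argument because we need the dual inequality as well.

\begin{lmm}\label{diamond}
For every $A$, we have $\fb(A)\leq\fb_\kappa$ and $\fd_\kappa\leq\fd(A)$.
\end{lmm}
\begin{proof}
By $\diamondsuit_\kappa$ there are $u_\nu\in\prod(A\cap\nu)$, for the limit points $\nu$ of $A$, such that $S_y=\{\nu:y\res\nu=u_\nu\}$ is unbounded for each $y\in\prod A$. Given $f\in\gbs$, let $N$ be the nonstationary set of limit points of $A$ that are not closed under $f$. Take $r$ from Lemma \ref{regressive} and pick $\theta_\nu\in A\cap(r(\nu),\nu)$ for $\nu\in N$. Define $z_f\in\prod A$ by $z_f(\theta)=\sup\{u_\nu(\theta)+1:\theta_\nu=\theta\}$. If $z_f\leq^*y$, then $S_y\cap N$ is bounded. In that case $f$ is dominated by $\alpha\mapsto\min(S_y\setminus(\alpha+1))$.
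\end{proof}

\begin{lmm}\label{laws}
Suppose that $A$ depends on $\{B_j:j<\kappa\}$, and let $\lambda=\sup_j\fd(B_j)$. Then
\[
\fb(A)\geq\min_j\fb(B_j)\qquad\text{and}\qquad\fd(A)\leq\cf([\lambda]^\kappa,\subseteq).
\]
\end{lmm}
\begin{proof}
Let $C$ be a club of uncountable limit cardinals that witnesses the dependence. Let $\delta_0=\min C$ and $B=\bigcup_{j<\delta_0}B_j\setminus\delta_0$. Let $S$ be the set of limit points $\nu$ of $B$ with $\nu^+\in A$. Dependence at $\delta_0$ gives $A\setminus\delta_0\subseteq B\cup S^+$. Dependence at $\nu\in S\cap C$ gives $\nu^+\in B_j$ for some $j<\nu$.

We regard all functions as members of $\prod\Reg$, extending them by $0$. For a sequence $\bar y=\langle y_i:i<\kappa\rangle$, let $\Delta\bar y(\nu^+)=\sup_{i<\nu}y_i(\nu^+)$ for infinite cardinals $\nu<\kappa$. Say that $\bar y$ \textbf{handles} $f$ if for each $j$ there are $i(j),\xi(j)<\kappa$ with $f\leq y_{i(j)}$ on $B_j\setminus\xi(j)$. In that case $f\leq^*\Delta\bar y$ on $B$. Moreover $f\leq\Delta\bar y$ on $(S\cap E_f)^+$, where $E_f$ is the club of those $\nu\in C$ that are closed under $i$ and $\xi$.

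Any set $F$ of fewer than $\min_j\fb(B_j)$ functions is handled by a single $\bar y$. In particular $\fb(B)\geq\min_j\fb(B_j)$. By Lemma \ref{diamond} we have $|F|<\fb_\kappa$, so there is a club $E$ with $E\subseteq^*E_f$ for all $f\in F$. Then $\Delta\bar y$ dominates $F$ on $(S\cap E)^+$. By Lemma \ref{limits}, $F$ is bounded on $B\cup(S\setminus E)^+$ as well. So $F$ is bounded on $A$.

Now let $\lambda^*=\cf([\lambda]^\kappa,\subseteq)$, and let $D$ be the union of dominating families of least size for the sets $B_j$. By enumerating the members of a cofinal subset of $[D]^\kappa$, we get $\lambda^*$ sequences $\bar y$ such that every $f$ is handled by one of them. In particular $\fd(B)\leq\lambda^*$. By Lemma \ref{diamond} we have $\fd_\kappa\leq\lambda^*$, so there are $\lambda^*$ clubs $E$ such that every club almost contains one of them. For each such $E$, Lemma \ref{limits} gives a dominating family of size at most $\lambda^*$ on $B\cup(S\setminus E)^+$. The pointwise maxima of a member of one of these families and one of the functions $\Delta\bar y$ form a dominating family on $A$.
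\end{proof}

We can now give the classification. Note that $\cA$ may consist of all unbounded subsets of $\Reg$.

\begin{thm}\label{complete}
Assume $\mathsf{GCH}$ and $\diamondsuit_\kappa$, where $\kappa$ is the least inaccessible cardinal. Let $\cA$ be a nonempty family of unbounded subsets of $\Reg$, and let $\beta,\lambda$ assign regular cardinals to its members. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item some ${<}\kappa$-closed $\kappa^+$-cc forcing forces $\fb(A)=\beta(A)$ and $\fd(A)=\lambda(A)$ for all $A\in\cA$,
\item $\kappa<\beta(A)\leq\lambda(B)$ for all $A,B\in\cA$, and $\beta,\lambda$ respect dependence.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). The assumptions of this section hold in the extension, and dependence is preserved. Lemma \ref{diamond} gives $\kappa<\fb(A)\leq\fb_\kappa\leq\fd_\kappa\leq\fd(B)$ there. By the chain condition, $\cf([\nu]^\kappa,\subseteq)$ in the extension is at most the ground model value of $\nu^\kappa$. So Lemma \ref{laws}, applied in the extension, shows that dependence is respected.

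Assume (b). Apply Theorem \ref{forcing} with $\mu=\min_{A\in\cA}\lambda(A)$ and a large enough $\Lambda$.
\end{proof}

For two sets, the criterion is particularly simple.

\begin{crl}
Under the hypotheses of Theorem \ref{complete}, exactly one of the following holds for any $A$ and $B$:
\begin{enumerate}[label=(\alph*)]
\item $A\subseteq^*B\cup N^+$ for some nonstationary set $N$ of limit points of $B$, and every ${<}\kappa$-closed forcing forces $\fb(B)\leq\fb(A)$ and $\fd(A)\leq\fd(B)$,
\item some ${<}\kappa$-closed $\kappa^+$-cc forcing forces $\fb(A)<\fb(B)<\fd(B)<\fd(A)$.
\end{enumerate}
\end{crl}
\begin{proof}
Suppose that $A$ depends on $\{B\}$. Then the first paragraph of the proof of Lemma \ref{laws} gives $A\subseteq^*B\cup(S\setminus C)^+$, and (a) follows from Lemma \ref{limits}. Otherwise, the assignment $\beta(A)=\kappa^+$, $\beta(B)=\kappa^{+2}$, $\lambda(B)=\kappa^{+3}$, $\lambda(A)=\kappa^{+4}$ respects dependence, and (b) follows.
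\end{proof}

Finally we translate back to slaloms. By the next corollary, Theorem \ref{complete} determines all possible simultaneous regular values of the localisation cardinals listed in it.

\begin{crl}
Under the assumptions of this section:
\begin{enumerate}[label=(\alph*)]
\item if $h$ is strictly increasing and each $b(\alpha)$ is a successor cardinal in $(h(\alpha),\kappa)$, then $\bstar{b,h}=\fb(A(b,h))$ and $\dstar{b,h}=\fd(A(b,h))$,
\item $\bstar\id=\fb(A_1)$ and $\dstar\id=\fd(A_1)$, where $A_1=\{\aleph_{\xi+1}:\xi<\kappa\}$,
\item $\bstar\pow=\fb(A_2)$ and $\dstar\pow=\fd(A_2)$, where $A_2=\{\aleph_{\xi+2}:\xi<\kappa\}$.
\end{enumerate}
\end{crl}
\begin{proof}
(a)\quad We have $h(\alpha)\geq\aleph_\alpha$, so $\aleph_{\xi+1}\in R_\alpha$ implies $\alpha\leq\xi$. Also $|\prod R_\alpha|\leq b(\alpha)$ by $\mathsf{GCH}$ below $\kappa$. So Theorem \ref{bounded} applies.

(b)\quad Combine Corollary \ref{nonmahlo} with Lemma \ref{diamond}.

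(c)\quad We have $A_2\in\cI_\pow$. Each $A\in\cI_\pow$ is almost contained in $A_2\cup N^+$ for some nonstationary set $N$ of limit points of $A_2$. Now use Theorem \ref{main} with Lemmas \ref{limits} and \ref{diamond}.
\end{proof}

The results of the first two sections hold at every inaccessible, and so does Theorem \ref{forcing} under $\mathsf{GCH}$. We have proved the converse of Theorem \ref{forcing} only at the least inaccessible, and we leave open what the exact restrictions are at larger ones. We also do not know whether Theorem \ref{mahlo} can be improved to $\fd(S)=2^\kappa$ for every stationary $S\subseteq\Reg$.

\end{document}
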